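\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\sub}{Sub}
\DeclareMathOperator{\env}{Env}
\DeclareMathOperator{\rad}{Rad}

\theoremstyle{plain}
\newtheorem{thm-intro}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rmq}[lem]{Remark}

\title[Closures of confined subgroups]{On closures of confined subgroups and the Furstenberg URS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be the class of groups whose largest amenable uniformly recurrent subgroup is a singleton. Francoeur and Le Boudec proved that if a set of laws detects amenability in a group $G$, and $G$ is residually-$\F$, then $G$ is in $\F$. We give a short elementary proof. It rests on the fact that in a finite cover of a non-empty space by closed sets, one of the sets has non-empty interior. No boundary action, invariant measure or reduction to countable groups is involved.
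\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group, of arbitrary cardinality, and let $\sub(G) \subseteq \{0,1\}^G$ be the compact space of its subgroups, on which $G$ acts by conjugation. A uniformly recurrent subgroup (URS) of $G$ is a minimal non-empty closed invariant subset of $\sub(G)$ \cite{GW}. It is called amenable if its members are amenable. The largest amenable URS of $G$ is known as the Furstenberg URS and is written $\A_G$ \cite{LBMB}.

As in \cite{FLB}, we write $\F$ for the class of groups $G$ for which $\A_G$ has a single member. This amounts to asking that all members of all amenable URSs lie in the amenable radical $\rad(G)$. By work of Kalantar--Kennedy \cite{KK} and Kennedy \cite{Ken}, it is also equivalent to the $C^\ast$-simplicity of $G/\rad(G)$. The first groups outside $\F$ were found by Le Boudec \cite{LB}.

A group $G$ is residually-$\F$ if the normal subgroups $N$ with $G/N \in \F$ have trivial intersection. Residually finite groups are examples. The purpose of this note is to give a simple proof of the main theorem of Francoeur and Le Boudec \cite[Theorem 1]{FLB}.

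\begin{thm-intro}[Francoeur--Le Boudec] \label{thm-solvable}
A residually-$\F$ group whose amenable subgroups are all virtually solvable belongs to $\F$.
\end{thm-intro}

We prove it in its general form \cite[Theorem 5.13]{FLB}. The hypothesis on laws is recalled in Definition \ref{defi-laws}.

\begin{thm-intro}[Francoeur--Le Boudec] \label{thm-laws}
Suppose that some set of laws detects amenability in $G$. Then $G \in \F$ if and only if $G$ is residually-$\F$.
\end{thm-intro}

The proof in \cite{FLB} first reduces to countable groups. It then shows, by a Baire category argument, that generic members of $\A_G$ all have the same closure in a suitable coset topology. This uses the strong proximality of $\A_G$, the theory of semi-continuous maps and highly proximal extensions, and a comparison of $\A_G$ with the Furstenberg URS of a normal subgroup. A further argument with Furstenberg boundaries shows that $\F$ is stable under finite subdirect products. The shortcut for residually finite groups in \cite[Remark 5.14]{FLB} also relies on the Furstenberg boundary.

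None of these tools is needed below. We work with an arbitrary amenable URS. If it does not lie in $\rad(G)$, then its members all meet one finite set $P$ disjoint from $\rad(G)$. This gives a cover of $G$ by finitely many sets that are closed in a coset topology, and one of them must contain a coset of an open normal subgroup $N$. It follows that the $N$-conjugates of some $g \in P$ generate an amenable group. Taking commutators then shows that $g \in \rad(G)$, a contradiction.

The idea of closing up an amenable subgroup in a coset topology, and of using laws to keep the closure amenable, is due to Francoeur and Le Boudec. Lemma \ref{lem-laws} is their Lemma 5.12, and we include its short proof. The passage from a URS to a finite set $P$ is standard \cite{Ken,LBMB}. Covering a group by closed sets and selecting one with non-empty interior is a familiar device for profinite groups (see for instance \cite{DMS}), and our use of it is related to Grigorchuk's freeness criterion for profinite actions \cite[Proposition 4.11]{Gri}. The last step, which plays a normal subgroup against its centralizer, is in the spirit of \cite[Appendix B]{TD} and \cite[Theorem 1.4]{BKKO}. What is new here, as far as we know, is that these elementary steps suffice for Theorem \ref{thm-laws}.

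\section{Preliminaries}

We use that the class of amenable groups contains finite and abelian groups, and is stable under subgroups, quotients, extensions and directed unions. In particular every group $G$ has a largest amenable normal subgroup $\rad(G)$. If $N$ is normal in $G$, then $\rad(N) \leq \rad(G)$, because $\rad(N)$ is characteristic in $N$. We write $[x,y] = xyx^{-1}y^{-1}$.

\subsection{URSs and their envelopes}

For $g \in G$, the subgroups containing $g$ form a clopen subset of $\sub(G)$. The amenable subgroups form a closed subset, since a non-amenable subgroup contains a finite set that generates a non-amenable group. By compactness and Zorn's lemma, there is a URS inside any non-empty closed invariant subset of $\sub(G)$.

The \textbf{envelope} $\env(\H)$ of a URS $\H$ is the subgroup generated by its members. It is normal in $G$.

\begin{lem} \label{lem-confining}
Let $\H$ be a URS of $G$, and let $M$ be a normal subgroup of $G$ that does not contain $\env(\H)$. Then some finite set $P \subseteq \env(\H) \setminus M$ meets every member of $\H$.
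\end{lem}

\begin{proof}
The set $\H \cap \sub(M)$ is a proper closed invariant subset of $\H$, so it is empty. Hence the open sets $\{H \in \H : g \in H\}$, for $g \in \env(\H) \setminus M$, cover $\H$. Take a finite subcover.
\end{proof}

To say that $\A_G$ is the largest amenable URS means that it is an amenable URS, and that every amenable URS has a member contained in a member of $\A_G$ (see \cite[\S 2]{LBMB} and \cite[\S 4]{Ken}). This gives the usual reformulation of the definition of $\F$:
\begin{equation} \label{eq-F}
G \in \F \iff \env(\H) \leq \rad(G) \text{ for every amenable URS $\H$ of $G$.}
\end{equation}
Indeed, if $\A_G = \{A\}$, then $A$ is amenable and normal. Every amenable URS thus has a member inside $\rad(G)$, and so has its envelope inside $\rad(G)$ by Lemma \ref{lem-confining}. Conversely, since $\{\rad(G)\}$ is an amenable URS, some $K \in \A_G$ contains $\rad(G)$. The right-hand side of \eqref{eq-F} forces $K = \rad(G)$, and then $\A_G = \{K\}$ by minimality. From now on $\F$ is used only through \eqref{eq-F}.

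\subsection{Coset topologies}

Let $\N$ be a non-empty family of normal subgroups of $G$, stable under finite intersections. The cosets $tN$, with $t \in G$ and $N \in \N$, are a basis of a group topology $\tau_\N$, which is Hausdorff exactly when $\bigcap_{N \in \N} N = \{1\}$. The $\tau_\N$-closure of a subgroup $H$ is a subgroup, denoted $\cl_\N(H)$.

\subsection{Laws}

A group $H$ satisfies the law $w$, where $w$ is a non-trivial element of the free group of rank $k$, if $w(h_1,\ldots,h_k) = 1$ for all $h_1,\ldots,h_k \in H$.

\begin{defi}[\cite{FLB}] \label{defi-laws}
A set of laws $\mathbb{W}$ \textbf{detects amenability} in $G$ if the amenable subgroups of $G$ are exactly the subgroups having a finite index subgroup that satisfies some $w \in \mathbb{W}$.
\end{defi}

\begin{lem} \label{lem-laws}
If a set of laws $\mathbb{W}$ detects amenability in $G$, then the closure of an amenable subgroup $H$ in any Hausdorff group topology on $G$ is amenable.
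\end{lem}

\begin{proof}
Write $H = h_1 H_0 \cup \dots \cup h_r H_0$, where $H_0$ is a subgroup satisfying some $w \in \mathbb{W}$. The word map of $w$ is continuous and $\{1\}$ is closed, so $\overline{H_0}$ satisfies $w$. Since $\overline{H} = h_1 \overline{H_0} \cup \dots \cup h_r \overline{H_0}$, the subgroup $\overline{H_0}$ has finite index in $\overline{H}$. Hence $\overline{H}$ is amenable.
\end{proof}

\section{The closure of a confined subgroup}

A subgroup is called confined if its conjugates all meet one finite subset of $G \setminus \{1\}$. The following observation about such subgroups is the key to the proof.

\begin{prop} \label{prop-cover}
Let $\N$ be a non-empty family of normal subgroups of $G$, stable under finite intersections. Let $H \leq G$, and let $P \subseteq G$ be a finite set that meets every conjugate of $H$. Then there are $g \in P$ and $N \in \N$ such that $\langle ngn^{-1} : n \in N \rangle$ is contained in a conjugate of $\cl_\N(H)$.
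\end{prop}

\begin{proof}
For $g \in P$, the set
\[ T_g = \{ t \in G : tgt^{-1} \in \cl_\N(H) \} \]
is $\tau_\N$-closed. These finitely many sets cover $G$, because $t^{-1}Ht$ meets $P$ for every $t \in G$. Choose a minimal subcover and a member $T_g$ of it. The complement of the union of the other members is a non-empty open subset of $T_g$, so $T_g$ contains a coset $tN$ with $N \in \N$. This says that $ngn^{-1} \in t^{-1} \cl_\N(H) \, t$ for all $n \in N$.
\end{proof}

\section{Amenable URSs of residually-$\F$ groups}

\subsection{Passing to a quotient}

\begin{lem} \label{lem-quotient}
Let $\H$ be an amenable URS of $G$, and let $N$ be a normal subgroup with $G/N \in \F$. Then the image of $\env(\H)$ in $G/N$ is amenable.
\end{lem}

\begin{proof}
Let $\pi : G \to Q = G/N$ be the quotient map. We show that $\env(\H)$ lies in $M = \pi^{-1}(\rad(Q))$. If not, Lemma \ref{lem-confining} gives a finite set $P \subseteq G \setminus M$ meeting every member of $\H$. Consider the amenable subgroups of $Q$ all of whose conjugates meet $\pi(P)$. They form a closed invariant subset of $\sub(Q)$, which contains $\pi(H)$ for every $H \in \H$. This subset therefore contains a URS of $Q$. That URS is amenable, and its members meet $\pi(P) \subseteq Q \setminus \rad(Q)$. By \eqref{eq-F} this contradicts $Q \in \F$.
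\end{proof}

\subsection{Proofs of Theorems \ref{thm-solvable} and \ref{thm-laws}}

\begin{proof}[Proof of Theorem \ref{thm-laws}]
A group in $\F$ is trivially residually-$\F$. Conversely, assume that $G$ is residually-$\F$, and let $\H$ be an amenable URS of $G$. Put $E = \env(\H)$ and $R = \rad(G)$. By \eqref{eq-F} we must show that $E \leq R$. Suppose not. By Lemma \ref{lem-confining}, some finite set $P \subseteq E \setminus R$ meets every member of $\H$.

Let $\N$ be the family of normal subgroups $N$ of $G$ such that $E/(E \cap N)$ is amenable. It is stable under finite intersections, since $E/(E \cap N_1 \cap N_2)$ embeds in $E/(E \cap N_1) \times E/(E \cap N_2)$. By Lemma \ref{lem-quotient} it contains every $N$ with $G/N \in \F$, so $\tau_\N$ is Hausdorff. Fix $H \in \H$. Then $\cl_\N(H)$ is amenable by Lemma \ref{lem-laws}, so Proposition \ref{prop-cover} provides $g \in P$ and $N \in \N$ such that
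\[ A = \langle ngn^{-1} : n \in N \rangle \]
is amenable. As $N$ normalizes $A$, we have $A \cap N \leq \rad(N) \leq R$. For every $n \in N$, the commutator $[n,g]$ lies in both $A$ and $N$, hence in $R$. So $g$ belongs to
\[ C = \{ c \in E : [n,c] \in R \text{ for all } n \in N \}. \]

Now $C$ is a normal subgroup of $G$, being the intersection of $E$ with the preimage of the centralizer of $NR/R$ in $G/R$. The group $C \cap N$ is amenable, because its derived subgroup lies in $R$. The quotient $C/(C \cap N)$ is amenable, because it embeds in $E/(E \cap N)$. Thus $C$ is amenable, and $g \in C \leq R$. This contradicts $g \in P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-solvable}]
Let $w_1 = [x_1,x_2]$, and let $w_{\ell+1}$ be the commutator of two copies of $w_\ell$ in disjoint sets of variables. A group is solvable if and only if it satisfies some $w_\ell$. Virtually solvable groups are amenable, so under the hypothesis $\{w_\ell : \ell \geq 1\}$ detects amenability in $G$. Theorem \ref{thm-laws} applies.
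\end{proof}

\begin{rmq}
Proposition \ref{prop-cover} also gives a direct proof of \cite[Proposition 3]{FLB}, valid for all confined subgroups. Let $G$ be hereditarily just-infinite, let $H$ be confined, and take for $\N$ the finite index normal subgroups. We obtain $g \neq 1$ and $N \in \N$ such that a conjugate of the profinite closure of $H$ contains $\langle ngn^{-1} : n \in N \rangle$. The latter is a non-trivial normal subgroup of the just-infinite group $N \langle g \rangle$. Hence the profinite closure of $H$ has finite index in $G$.
\end{rmq}

\end{document}
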